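\documentclass[twoside,centertags]{amsart}
\usepackage[cmtip,all]{xy}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SSet}{\mathcal{SS}et}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\cyl}{\operatorname{Cyl}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Homotopical compactness and the accessibility rank of weak equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the weak equivalences of a $\kappa$-combinatorial model category are $\kappa$-accessible whenever its $\kappa$-presentable objects are cofibrant. For left proper model categories and uncountable $\kappa$, they are $\kappa$-accessible if and only if the $\kappa$-presentable objects are homotopically $\kappa$-compact. We also prove a version for $\kappa=\aleph_0$, and we determine the accessibility rank of quasi-isomorphisms over every ring.
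\end{abstract}

\maketitle

\section{Introduction}

The weak equivalences of a combinatorial model category $\M$ span an accessible subcategory $\W$ of the arrow category $\M^{\to}$. If $\M$ is $\kappa$-combinatorial, one would like to know whether $\W$ is already $\kappa$-accessible. Raptis and Rosick\'y \cite{RR} proved this under three assumptions, which amount to the following: (i) the $\kappa$-presentable objects are cofibrant; (ii) they have $\kappa$-presentable cylinder objects; (iii) if $qi$ is a cofibration between cofibrant objects, then pushouts of $i$ along maps to cofibrant objects are homotopy pushouts. We show that (ii) and (iii) can be omitted. Under properness assumptions, we also replace (i) by a condition which is necessary.

Call an object \emph{$\kappa$-dominated} if it is a retract in $\Ho(\M)$ of a $\kappa$-presentable cofibrant object. This means that it is $\kappa$-compact in the underlying $\infty$-category (Lemma \ref{compact}). Call a morphism an \emph{h-cofibration} if all pushouts along it are homotopy pushouts (cf.\ \cite{BB}). We consider two factorization conditions.
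\begin{itemize}
\item[(F)] Every morphism between $\kappa$-presentable objects factors, through a $\kappa$-presentable object, as a cofibration followed by a weak equivalence.
\item[(H)] The same, with an h-cofibration in place of the cofibration.
\end{itemize}
For chain complexes and for diagrams of simplicial sets, (H) is provided by the ordinary mapping cylinder.

\begin{maintheorem}[see Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}]
Let $\M$ be a $\kappa$-combinatorial model category.
\begin{itemize}
\item[(a)] If every $\kappa$-presentable object is cofibrant, then $\W$ is $\kappa$-accessible.
\item[(b)] Suppose that $\kappa>\aleph_0$ and $\M$ is left proper, or that $\kappa=\aleph_0$ and $\M$ is proper and satisfies \textup{(H)}. Then $\W$ is $\kappa$-accessible if and only if every $\kappa$-presentable object is $\kappa$-dominated.
\item[(c)] Suppose that $\kappa>\aleph_0$ and $\M$ is left proper or right proper. Then $\W$ is $\kappa$-accessible if and only if \textup{(F)} holds.
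\end{itemize}
\end{maintheorem}

As in \cite{RR}, $\kappa$-accessibility refers to $\W$ together with its embedding. It means that $\W$ is closed under $\kappa$-filtered colimits, which is always true, and that every weak equivalence is a $\kappa$-filtered colimit of weak equivalences between $\kappa$-presentable objects of $\M$.

The criteria in (b) and (c) do not extend to all $\kappa$-combinatorial model categories. For every $\kappa$, both fail without properness (Example \ref{poset}). For $\kappa=\aleph_0$, (b) fails without (H), because of Wall's finiteness obstruction (Example \ref{wall}).

The closest earlier results are the theorem of \cite{RR} and the criteria of Barnea and Schlank \cite{BS} for $\kappa=\aleph_0$. The latter require the finitely presentable objects to be cofibrant, to have finitely presentable cylinders and to satisfy further conditions. All of these results are special cases of (a). The estimates obtained from the Pseudopullback Theorem, in \cite[Section 2]{RR} and by Low \cite{Lo}, concern cardinals larger than $\kappa$.

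Like \cite{RR}, we rely on the fat small object argument of \cite{MRV}. In Section 3 we combine it with the homotopy extension property in the slice over the target of a weak equivalence, which makes cylinders unnecessary. Section 4 treats non-cofibrant objects, using a telescope when $\kappa$ is uncountable and Mather's mapping torus trick \cite{M} when $\kappa=\aleph_0$. Section 5 contains the counterexamples and the following applications, which address questions raised in \cite[Section 5]{RR}.
\begin{itemize}
\item Quasi-isomorphisms of complexes of left $R$-modules are finitely accessible if and only if $R$ is left coherent and left regular. For $\kappa>\aleph_0$, they are $\kappa$-accessible if and only if every finitely generated left ideal is $\kappa$-presentable (Corollary \ref{chain}).
\item Pointwise weak equivalences in $\M^C$ can be $\kappa$-accessible for all $C$ only if all mapping spaces of $\M$ are $1$-types (Proposition \ref{diagrams}).
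\item For $\kappa>\aleph_0$, left Bousfield localization at morphisms between $\kappa$-presentable objects preserves the $\kappa$-accessibility of $\W$ (Proposition \ref{bousfield}).
\end{itemize}

\section{Background material and preliminaries}

Throughout, $\kappa$ is a regular cardinal and $\M$ is a $\kappa$-combinatorial model category. Thus $\M$ is locally $\kappa$-presentable, and its cofibrations and trivial cofibrations are generated by morphisms between $\kappa$-presentable objects. For brevity, we call $\kappa$-presentable objects, and morphisms between them, \emph{small}, and we say \emph{dominated} for $\kappa$-dominated. We write $[-,-]$ for morphisms in the homotopy category and $\map(-,-)$ for homotopy function complexes. Our references for model categories are \cite{H,Ho}.

Call $f\colon X\to Y$ \emph{approximable} if every commutative square
\begin{equation}\label{square}
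\vcenter{\xymatrix{K\ar[r]^u\ar[d]_g & X\ar[d]^f\\ L\ar[r]^v & Y}}
\tag{$*$}
\end{equation}
with $g$ small factors, as a morphism $g\to f$ in $\M^{\to}$, through a small weak equivalence $K'\to L'$. By cofinality, this holds exactly when $f$ is a $\kappa$-filtered colimit of small weak equivalences. Trivial cofibrations are approximable \cite[Corollary 3.3]{RR}. In any combinatorial model category with small generating cofibrations, the weak equivalences are closed under $\kappa$-filtered colimits \cite[Proposition 4.1]{RR} (see also \cite[7.3]{D}). So $\W$ is $\kappa$-accessible if and only if all weak equivalences are approximable.

If $K$ is small and $B$ is arbitrary, then $K/\M$ and $\M/B$ are again $\kappa$-combinatorial. Their small objects are those whose underlying object is small. They inherit left properness, right properness and the $\kappa$-accessibility of $\W$.

\begin{lemma}\label{fat}
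Let $A\to X$ be a (trivial) cofibration with $A$ small. Then $X$ is the colimit in $A/\M$ of a $\kappa$-directed diagram of small (trivial) cofibrations $A\to X_\alpha$. In the trivial case, the maps $X_\alpha\to X$ are weak equivalences.
\end{lemma}
\begin{proof}
By \cite[5.1]{MRV}, if a class of morphisms in a locally $\kappa$-presentable category is cofibrantly generated by small morphisms, then each of its cofibrant objects is a $\kappa$-directed colimit of small cofibrant objects. Apply this to the cofibrations, or the trivial cofibrations, of $A/\M$. The last claim follows by 2-out-of-3.
\end{proof}

The next lemma is essentially well known; compare \cite[5.3.1]{BHH}.

\begin{lemma}\label{compact}
The following are equivalent for an object $X$:
\begin{enumerate}
\item $X$ is dominated;
\item $\map(X,-)$ preserves $\kappa$-filtered colimits up to weak equivalence;
\item $[X,-]\colon\M\to\mathcal{S}et$ preserves $\kappa$-filtered colimits.
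\end{enumerate}
\end{lemma}
\begin{proof}
The factorizations given by the small object argument commute with $\kappa$-filtered colimits, and so do finite limits. Hence the usual inductive construction gives a Reedy fibrant simplicial resolution $Y\mapsto Y_\bullet$ that preserves $\kappa$-filtered colimits. If $A$ is small and cofibrant, then $\M(A,Y_\bullet)$ is a model for $\map(A,Y)$, so $A$ satisfies (2). Since (2) passes to retracts in $\Ho(\M)$, (1) implies (2). Taking $\pi_0$ gives (3).

Assume (3), and write a cofibrant replacement of $X$ as a $\kappa$-directed colimit of small cofibrant objects $A_\alpha$. Then some $A_\alpha\to X$ has a right inverse in $\Ho(\M)$.
\end{proof}

By (2), dominated objects are closed under homotopy pushouts, and under coproducts and sequential homotopy colimits with fewer than $\kappa$ terms.

\begin{lemma}\label{slices}
\begin{enumerate}
\item Let $\M$ be left proper and let $g\colon K\to L$ be a small morphism between dominated objects. Then $L$ is dominated in $K/\M$.
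\item Let $X\to B$ be a morphism with $X$ dominated. If $B$ is fibrant or $\M$ is right proper, then $X$ is dominated in $\M/B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $\Ho(K/\M)\to K/\Ho(\M)$ is conservative. We claim that it is full if $K$ is cofibrant or $\M$ is left proper. Let $\varphi\colon A\to E$ be a morphism in $K/\Ho(\M)$ between objects of $K/\M$. We may assume that $E$ is fibrant. Choose a cofibrant replacement $K^c\to K$, taking the identity if $K$ is cofibrant. Factor $K^c\to A$ as a cofibration $K^c\to A^c$ followed by a weak equivalence. Then $K\sqcup_{K^c}A^c\to A$ is a weak equivalence under $K$. By the homotopy extension property, $\varphi$ is represented by a map $A^c\to E$ that extends $K^c\to K\to E$. This gives a map $K\sqcup_{K^c}A^c\to E$ under $K$ and proves the claim. Dually, $\Ho(\M/B)\to\Ho(\M)/B$ is conservative, and it is full under the assumption of (2).

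For (1), write a cofibrant replacement of $L$ in $K/\M$ as a $\kappa$-directed colimit of small cofibrations $k_\alpha\colon K\to Z_\alpha$, with maps $z_\alpha\colon Z_\alpha\to L$. By Lemma \ref{compact} for $L$ and $K$, there are $\alpha$ and $\sigma\in[L,Z_\alpha]$ with $z_\alpha\sigma=\id$ and $\sigma g=k_\alpha$ in $\Ho(\M)$. Lift $\sigma$ to $\sigma'$ in $\Ho(K/\M)$. Then $z_\alpha\sigma'$ is invertible by conservativity, so $L$ is a retract of $Z_\alpha$ there.

For (2), the proof of Lemma \ref{compact} gives a map $A\to X$ from a small cofibrant object, with a right inverse in $\Ho(\M)$. This right inverse lies over $B$. Lift it to $\Ho(\M/B)$ and conclude in the same way.
\end{proof}

\begin{lemma}\label{interleave}
Let $X_0\to X_1\to\cdots$ be a sequence in a model category, and suppose that each $X_n\to X_{n+1}$ factors in the homotopy category through an object $T_n$. Then its homotopy colimit is weakly equivalent to that of a sequence whose $n$-th term is weakly equivalent to $T_n$.
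\end{lemma}
\begin{proof}
Every sequence in the homotopy category is realized by a sequence of cofibrations between cofibrant-fibrant objects. By induction and the homotopy extension property, any two such realizations are related by a levelwise weak equivalence. Realize $X_0\to T_0\to X_1\to T_1\to\cdots$ and compare its two alternating subsequences.
\end{proof}

\section{Cofibrant objects}

The following factorization needs no assumption on the $\kappa$-combinatorial model category $\M$. It extends \cite[Corollary 3.5]{RR}, in the case of cofibrant objects, from cofibrations $g$ to arbitrary morphisms.

\begin{proposition}\label{key}
Consider a square \eqref{square} in which $f$ is a weak equivalence and $K$, $L$ are small and cofibrant. Then it factors through a weak equivalence between small cofibrant objects.
\end{proposition}
\begin{proof}
We work in $\M/Y$, so that all maps and homotopies lie over $Y$. Since $f$ is a weak equivalence, $X$ is a terminal object of $\Ho(\M/Y)$.

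Factor $u$ as a cofibration $K\to X'$ followed by a weak equivalence $X'\to X$. Write $X'=\colim X_\alpha$ with small cofibrations $k_\alpha\colon K\to X_\alpha$, as in Lemma \ref{fat}. The sets $[L,X']$ and $[K,X']$ have one element. By Lemma \ref{compact} for $L$, some $[L,X_\alpha]$ contains an element $\varphi$. By the same lemma for $K$, we can enlarge $\alpha$ so that $\varphi g=k_\alpha$ in $[K,X_\alpha]$. Put $K'=X_\alpha$ and $k=k_\alpha$.

Choose a trivial cofibration $j\colon K'\to Z$ with $Z$ fibrant in $\M/Y$, and represent $j\varphi$ by a map $l\colon L\to Z$. Then $jk$ is homotopic to $lg$. Since $k$ is a cofibration, $j$ is homotopic to a map $w\colon K'\to Z$ with
\[
wk=lg.
\]
Being homotopic to $j$, the map $w$ is a weak equivalence.

Apply Lemma \ref{fat} to $j$. The map $(w,l)\colon K'\sqcup_K L\to Z$ has small domain, so it factors through a weak equivalence $t\colon L'\to Z$ with $L'$ small and cofibrant. Let $h\colon K'\to L'$ be the resulting map on the first summand. Then $th=w$, so $h$ is a weak equivalence. All maps lie over $Y$, and therefore
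\[
\xymatrix{K\ar[r]^k\ar[d]_g & K'\ar[d]^h\ar[r] & X\ar[d]^f\\ L\ar[r] & L'\ar[r] & Y}
\]
is a factorization of \eqref{square}.
\end{proof}

\begin{theorem}\label{thmA}
Let $\M$ be a $\kappa$-combinatorial model category, and let $f\colon X\to Y$ be a weak equivalence between $\kappa$-filtered colimits of cofibrant objects. Then $f$ is a $\kappa$-filtered colimit of weak equivalences between $\kappa$-presentable cofibrant objects. In particular, if all $\kappa$-presentable objects are cofibrant, then $\W$ is $\kappa$-accessible.
\end{theorem}
\begin{proof}
By Lemma \ref{fat}, every map from a small object to $X$ or $Y$ factors through a small cofibrant object. Given \eqref{square} with $g$ small, factor $K\to X$ through such an object $K_1$. Then factor $K_1\sqcup_KL\to Y$ through such an object $L_1$. Proposition \ref{key} applies to the square from $K_1\to L_1$ to $f$. So the weak equivalences between small cofibrant objects are cofinal in the canonical diagram of $f$.
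\end{proof}

\section{Weak equivalences}

We begin with the necessary condition.

\begin{proposition}\label{necessary}
If $\W$ is $\kappa$-accessible, then every small object $L$ is dominated. It is also dominated in $\M/L$, and in $K/\M$ for every small morphism $K\to L$.
\end{proposition}
\begin{proof}
Let $Q\to L$ be a cofibrant replacement. The square from $\emptyset\to L$ to $Q\to L$ factors through a small weak equivalence $K'\to L'$. By Lemma \ref{fat}, $K'\to Q$ factors through a small cofibrant object $A$. In $\Ho(\M)$, the composite $L\to L'\cong K'\to A\to L$ is the identity. For the other claims, apply this to the slice categories.
\end{proof}

For the converse, we first reduce to trivial fibrations. The final pushout in the proof is the one used in \cite{RR}; see also \cite[Section 3]{BS}. By the pasting law for homotopy pushouts, h-cofibrations are closed under composition and pushout. In a left proper model category they include the cofibrations.

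\begin{proposition}\label{glue}
If $\M$ satisfies \textup{(H)} and all trivial fibrations are approximable, then $\W$ is $\kappa$-accessible.
\end{proposition}
\begin{proof}
Consider \eqref{square} with $g$ small and $f\in\W$. Factor $f$ as a trivial cofibration $i\colon X\to Z$ followed by a trivial fibration $p\colon Z\to Y$. The square $(iu,v)\colon g\to p$ factors through a small weak equivalence $N\to L_1$. We obtain a square from $K\to N$ to $i$. As $i$ is approximable, this factors through a small weak equivalence $K_1\to N_1$.

Use (H) to factor $K\to K_1$ through $K'$, and then to factor $K'\sqcup_KN\to N_1$ through $N'$. The composite $N\to K'\sqcup_KN\to N'$ is an h-cofibration, and $K'\to N'$ is a weak equivalence by 2-out-of-3. Put $L'=N'\sqcup_NL_1$. Then $N'\to L'$ is a weak equivalence, being the pushout of $N\to L_1$ along an h-cofibration. The maps $N'\to N_1\to Z\to Y$ and $L_1\to Y$ induce $L'\to Y$, and \eqref{square} factors through the small weak equivalence $K'\to L'$.
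\end{proof}

\begin{lemma}\label{telescope}
Let $\kappa$ be uncountable and let $X$ be dominated. Then there is a weak equivalence $A\to X$ with $A$ small and cofibrant.
\end{lemma}
\begin{proof}
Let $X\to B$ be a fibrant replacement. By Lemma \ref{slices}(2), we may replace $\M$ by $\M/B$. So we can assume that $X$ is terminal in $\Ho(\M)$.

We construct small cofibrations $\emptyset=A_0\to A_1\to\cdots$ over $X$, each of which factors through $X$ in $\Ho(\M)$. Given $A_n$, factor $A_n\to X$ as a cofibration $A_n\to X'$ followed by a weak equivalence, and write $X'=\colim X_\alpha$ as in Lemma \ref{fat}. The sets $[X,X']$ and $[A_n,X']$ have one element. By Lemma \ref{compact}, for large $\alpha$ there is an element of $[X,X_\alpha]$ whose composite with $A_n\to X$ is the class of $A_n\to X_\alpha$. Put $A_{n+1}=X_\alpha$.

The object $A=\colim A_n$ is cofibrant, and it is small because $\kappa>\aleph_0$. It is also the homotopy colimit of the sequence. By Lemma \ref{interleave}, it is weakly equivalent to the homotopy colimit of a sequence of objects that are terminal in $\Ho(\M)$. All maps in such a sequence are weak equivalences. Hence $A$ is terminal in $\Ho(\M)$, and $A\to X$ is a weak equivalence.
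\end{proof}

\begin{theorem}\label{thmB}
Let $\M$ be a $\kappa$-combinatorial model category, with $\kappa$ uncountable. If $\M$ is left proper or right proper, then $\W$ is $\kappa$-accessible if and only if \textup{(F)} holds. If $\M$ is left proper, these conditions hold if and only if every $\kappa$-presentable object is $\kappa$-dominated.
\end{theorem}
\begin{proof}
Condition (F) says that for each small $K\to L$ there is a weak equivalence in $K/\M$ from a small cofibrant object to $L$. So it follows from the $\kappa$-accessibility of $\W$, by Proposition \ref{necessary} and Lemma \ref{telescope}. If $\M$ is left proper, it also follows from the domination of all small objects, by Lemmas \ref{slices}(1) and \ref{telescope}. In view of Proposition \ref{necessary}, it remains to deduce $\kappa$-accessibility from (F).

Suppose that $\M$ is left proper. Then (F) implies (H). Consider \eqref{square} with $g$ small and $f$ a trivial fibration, and factor $g$ as $K\to N\to L$ by (F). A lift $N\to X$ shows that the square factors through $N\to L$. Now apply Proposition \ref{glue}.

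Suppose that $\M$ is right proper, and consider \eqref{square} with $g$ small and $f\in\W$. Factor $v$ as a trivial cofibration $L\to\hat L$ followed by a fibration, and put $\hat X=X\times_Y\hat L$. Then $\hat X\to\hat L$ is a weak equivalence under $K$. Thus $\hat X\cong L$ in $\Ho(K/\M)$, and $\hat X$ is dominated in $K/\M$ by (F). Lemma \ref{telescope} gives a weak equivalence $K'\to\hat X$ under $K$ with $K'$ small. By Lemma \ref{fat} for $L\to\hat L$, the map $K'\sqcup_KL\to\hat L$ factors through a weak equivalence $L'\to\hat L$ with $L'$ small. Then $K'\to L'$ is a weak equivalence through which \eqref{square} factors.
\end{proof}

Lemma \ref{telescope} is false for $\kappa=\aleph_0$, since a finitely dominated space need not be homotopy finite. Mather \cite{M} observed that its product with a circle is homotopy finite. We use a relative form of his argument, in which $L$ is enlarged to a model of its relative tensor with $S^1$.

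\begin{theorem}\label{thmC}
Let $\M$ be a left proper $\kappa$-combinatorial model category satisfying \textup{(H)}, with $\kappa$ any regular cardinal. Then $\W$ is $\kappa$-accessible if and only if every $\kappa$-presentable object $L$ is $\kappa$-dominated in $\M/L$. If $\M$ is proper, this holds if and only if every $\kappa$-presentable object is $\kappa$-dominated in $\M$.
\end{theorem}
\begin{proof}
By Propositions \ref{necessary} and \ref{glue} and Lemma \ref{slices}(2), it is enough to show that trivial fibrations are approximable when every small $L$ is dominated in $\M/L$. Consider a square from a small morphism $K\to L$ to a trivial fibration. After a pullback, we may assume that the trivial fibration has the form $Z\to L$ and that the bottom map is the identity.

We work in $\N=K/\M/L$, whose terminal object $*$ is $L$. This model category is left proper, its homotopy pushouts are detected in $\M$, and it satisfies (H). The object $K$ is dominated in $\M/K$, hence in $\M/L$. So $*$ is dominated in $\N$, by Lemma \ref{slices}(1) for $\M/L$. We have to find a small weak equivalence $K'\to L'$ in $\N$, together with maps $K'\to Z$ and $*\to L'$.

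Let $A$ be a small cofibrant object with $[*,A]\neq\emptyset$, and let $j\colon A\to\hat A$ be a trivial cofibration to a fibrant object. Factor $A\to *$ through $B$ by (H). Factor $A\to B$ as a cofibration $a\colon A\to E$ followed by a weak equivalence. As $E$ is cofibrant and weakly equivalent to $*$, there is a map $s\colon E\to\hat A$. By Lemma \ref{fat}, there are a small trivial cofibration $j'\colon A\to A'$, a weak equivalence $t\colon A'\to\hat A$ and a map $e\colon A\to A'$ with $tj'=j$ and $te=sa$.

Choose a cylinder object $\cyl(A)$. By Lemma \ref{fat} for one end inclusion, the map $A\sqcup A\to\cyl(A)$ factors through a weak equivalence $T\to\cyl(A)$ with $T$ small. Factor $A\sqcup A\to T$ through $C$ by (H). Both maps $A\to C$ are then weak equivalences. Finally, factor $(B\sqcup B)\sqcup_{A\sqcup A}C\to *$ through $D$ by (H). We obtain a commutative diagram
\[
\xymatrix@C=3pc{
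A'\ar[d]_t & A\sqcup A\ar[l]_-{(j',e)}\ar[r]\ar[d]^{\id\sqcup a} & C\ar[d]\\
\hat A\ar[d] & A\sqcup E\ar[l]_-{(j,s)}\ar[r]\ar[d] & D\ar@{=}[d]\\
{*} & B\sqcup B\ar[l]\ar[r] & D.
}
\]
Let $K'$ and $L'$ be the pushouts of the top and bottom rows. They are small. They are also homotopy pushouts, since $A\sqcup A\to C$ and $B\sqcup B\to D$ are h-cofibrations. There is a map $*\to L'$. Moreover, $K'$ maps to the cofibrant object $A'\sqcup_{A\sqcup A}\cyl(A)$, which maps to $Z$ because $Z\to *$ is a trivial fibration. It remains to prove that $K'\to L'$ is a weak equivalence.

The upper right square is a homotopy pushout. To see this, paste it with the homotopy pushout square formed by the second summand inclusions $A\to A\sqcup A$ and $E\to A\sqcup E$. The horizontal maps $A\to C$ and $E\to D$ of the composite square are weak equivalences, so the pasting law applies.

The lower left square is a homotopy pushout as well. The morphism $\emptyset\to A\to B$ is an h-cofibration, so $B\sqcup E\to B\sqcup B$ is a weak equivalence. Therefore the first summand inclusions $A\to A\sqcup E$ and $B\to B\sqcup B$ form a homotopy pushout square. Pasting it with the lower left square gives a square whose horizontal maps $j$ and $B\to *$ are weak equivalences.

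In each of the two maps between consecutive rows, one square is thus a homotopy pushout and the remaining vertical map, $t$ or $\id_D$, is a weak equivalence. Hence both maps induce weak equivalences on the homotopy pushouts of the rows.
\end{proof}

\section{Examples}

Theorem \ref{thmA} applies whenever all objects are cofibrant. In particular, the assumption on cylinders in \cite[Corollary 5.2]{RR} can be omitted.

\begin{corollary}
In every $\kappa$-combinatorial Cisinski model category, the weak equivalences are $\kappa$-accessible.\qed
\end{corollary}

Next, let $\mathrm{Ch}(R)$ be the category of unbounded complexes of left $R$-modules, with the projective model structure. It is proper and $\kappa$-combinatorial for every $\kappa$. Its small objects are the complexes of $\kappa$-presentable modules, required to be bounded if $\kappa=\aleph_0$ \cite[Lemma 1.5]{P}. Monomorphisms are h-cofibrations, so mapping cylinders give (H).

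Finite accessibility was shown in \cite{RR} for semi-simple rings and left open in general. For uncountable $\kappa$, Positselski \cite[Proposition 1.8]{P} proved that the ring condition in (2) below implies the $\kappa$-accessibility of acyclic complexes.

\begin{corollary}\label{chain}
Let $R$ be a ring.
\begin{enumerate}
\item The quasi-isomorphisms in $\mathrm{Ch}(R)$ are finitely accessible if and only if every finitely presented module has a finite resolution by finitely generated projective modules, that is, $R$ is left coherent and left regular.
\item For $\kappa>\aleph_0$, they are $\kappa$-accessible if and only if every finitely generated left ideal is $\kappa$-presentable.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{thmC}, we have to decide when all small complexes are dominated. For $\kappa=\aleph_0$, the dominated complexes are the perfect ones. A bounded complex is an iterated extension of shifts of its terms, and a module is perfect exactly when it has a resolution as in (1). This proves (1).

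Let $\kappa>\aleph_0$. The ring condition in (2) implies that the $\kappa$-presentable modules are closed under kernels \cite[Section 1]{P}. Each of them then has a resolution by $\kappa$-presentable projectives, so it is dominated. A small complex $X$ is the union of the bounded small subcomplexes $X_n\to\cdots\to X_{-n+1}\to Z_{-n}(X)$. Hence it is dominated too.

Conversely, assume $\kappa$-accessibility and let $I$ be a finitely generated left ideal. By Theorem \ref{thmB}, $R/I$ has a small cofibrant replacement $A$. This is chain homotopy equivalent to a projective resolution of $R/I$, so $Z_0(A)$ is a direct summand of $A_0$. Thus $\cdots\to A_2\to A_1\to Z_0(A)$ is a resolution of $R/I$ by $\kappa$-presentable projectives. By Schanuel's lemma, $I$ is $\kappa$-presentable.
\end{proof}

For example, the accessibility rank is $\aleph_0$ over $\mathbb Z$ and $\aleph_1$ over $\mathbb Z/4$.

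We turn to diagram categories with the projective model structure. Those of simplicial sets are proper and finitely combinatorial, and mapping cylinders again give (H).

\begin{corollary}
For a group $G$, the underlying weak equivalences of simplicial $G$-sets are $\kappa$-accessible for every uncountable regular $\kappa$. They are finitely accessible if and only if $BH$ is finitely dominated for every finitely generated subgroup $H\leq G$.
\end{corollary}
\begin{proof}
A small simplicial $G$-set is built from fewer than $\kappa$ cells $G/H\times\Delta^n$, where each $H$ has fewer than $\kappa$ generators. By Theorem \ref{thmC}, the question is whether these orbits $G/H\simeq G\times_HEH$ are dominated. If $\kappa>\aleph_0$, then $G\times_HEH$ is itself small and cofibrant.

Let $\kappa=\aleph_0$. If $G/H$ is dominated, then passing to homotopy orbits shows that $BH$ is dominated. Conversely, if $BH$ is dominated, then it is dominated in $\SSet/BH$ by Lemma \ref{slices}(2). Pulling back along the principal $G$-bundle $G\times_HEH\to BH$ preserves weak equivalences and takes finite simplicial sets to finite free $G$-complexes. So $G/H$ is dominated.
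\end{proof}

In particular, finite accessibility fails when $G$ has torsion. It is asked in \cite[Section 5]{RR} when the pointwise weak equivalences are $\kappa$-accessible for all index categories. The next result shows that this is very restrictive.

\begin{proposition}\label{diagrams}
If the pointwise weak equivalences in $\M^C$ are $\kappa$-accessible for every poset $C$, then all homotopy function complexes of $\M$ are $1$-types.
\end{proposition}
\begin{proof}
Let $C$ be the poset with elements $a,a'<b,b'<c_i$ for $i\in\kappa$. Its nerve $NC$ consists of $\kappa$ discs with a common boundary circle. For nonempty $T\subset\kappa$, let $C_T$ be obtained by keeping only the $c_i$ with $i\in T$.

Let $K$ be small and cofibrant. The constant diagram at $K$ is a finite colimit of the free diagrams on $K$ at $a,a',b,b'$. So it is small, and it is dominated by Proposition \ref{necessary}. The left Quillen functor $\colim$ preserves small objects, so the homotopy colimit $K\otimes NC$ of this diagram is dominated. Here $\otimes$ is formed with a cosimplicial frame on $K$. By Lemma \ref{compact}, $K\otimes NC_T\to K\otimes NC$ has a right inverse in $\Ho(\M)$ for some $T$ with $|T|<\kappa$.

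It follows that $[NC,F]\to[NC_T,F]$ is injective for $F=\map(K,X)$ and every $X$. Up to homotopy, $NC$ is the wedge of $NC_T$ with a nonempty family of $2$-spheres. Hence $\pi_2F=0$ at all base points. Replacing $X$ by its derived cotensors with spheres gives $\pi_nF=0$ for all $n\geq2$. Finally, every object is a homotopy colimit of small cofibrant objects, and $1$-types are closed under homotopy limits.
\end{proof}

Taking $\M=\SSet$, we see that no cardinal bounds the accessibility rank of $\W$ over all proper finitely combinatorial model categories.

For left Bousfield localizations, the estimate in \cite[Corollary 5.6]{RR} presupposes control of the new generating trivial cofibrations. For uncountable $\kappa$, this control is automatic. Related cardinality estimates for weak model categories appear in \cite[Section 7]{He}.

\begin{proposition}\label{bousfield}
Let $\kappa>\aleph_0$, let $\M$ be left proper with $\kappa$-accessible $\W$, and let $S$ be a set of small morphisms. Then the $S$-local equivalences are $\kappa$-accessible, and $\N=L_S\M$ is $\kappa$-combinatorial.
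\end{proposition}
\begin{proof}
Since $\N$ has the same cofibrations as $\M$, the $S$-local equivalences are closed under $\kappa$-filtered colimits. By Proposition \ref{necessary} and Lemma \ref{compact}, $\map_\M(A,-)$ preserves $\kappa$-filtered colimits for every small $A$. So the objects with $S$-local fibrant replacement are closed under these colimits, and $\map_\N(A,-)$ preserves them too. A function complex in $\N^{\to}$ is a homotopy pullback of three function complexes in $\N$. Therefore $\Ho(\N^{\to})(g,-)$ preserves $\kappa$-filtered colimits for every small $g$.

Let $g_0\to f$ be a square from a small morphism to an $S$-local equivalence. We construct small $g_0\to g_1\to\cdots$ over $f$. Factor $g_n\to f$ in $\M^{\to}$ as a projective cofibration $g_n\to f'$ followed by a pointwise weak equivalence. Write $f'=\colim h_\beta$ as in Lemma \ref{fat}, and write the codomain of $f'$ as a $\kappa$-filtered colimit of small objects $Y_\alpha$. In $\Ho(\N^{\to})$ we have $f'\cong\colim\id_{Y_\alpha}$, so $g_n\to f'$ factors there through some $\id_{Y_\alpha}$. As $\id_{Y_\alpha}$ and $g_n$ are small, the same is true of $g_n\to h_\beta$ for large $\beta$. Put $g_{n+1}=h_\beta$.

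The morphism $\colim g_n$ is small. The transition maps are pointwise cofibrations and $\N$ is left proper, so this colimit is a homotopy colimit \cite[Section 17.9]{H}. By Lemma \ref{interleave}, it is an $S$-local equivalence. This proves the first claim.

For the second we use Smith's argument \cite{B}. Let $J$ be a representative set of small trivial cofibrations of $\N$. A square from a small cofibration $K\to L$ to an $S$-local equivalence factors through a small $S$-local equivalence $K'\to L'$. Using (F) in $\M$, we can arrange that $K\to K'$ and then $K'\sqcup_KL\to L'$ are cofibrations. Then $K'\to L'$ is a cofibration, so it belongs to $J$. Hence every $J$-injective $S$-local equivalence is a trivial fibration. By the retract argument, $J$ generates the trivial cofibrations of $\N$.
\end{proof}

\begin{example}
Proposition \ref{bousfield} fails for $\kappa=\aleph_0$. Localize $\SSet$ at $S^2\to *$ and $S^1\vee S^1\to S^1\times S^1$. The local objects are the $1$-types with abelian fundamental groups, so local equivalences induce isomorphisms on $H_0$ and $H_1$. Let $G$ be the colimit of the free group $F_2$ along an injective endomorphism with image in the commutator subgroup. It is perfect and locally free, and $*\to BG$ is a local equivalence.

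An essential loop gives a square from $\emptyset\to S^1$ to $*\to BG$. Suppose that it factors through a local equivalence $K'\to L'$ of finite simplicial sets. Let $L'_0$ be the component containing the loop, and let $K'_0$ be the corresponding component of $K'$. The image $F$ of $\pi_1L'_0$ in $G$ is a nontrivial free group. But $H_1K'_0\cong H_1L'_0\to F^{\mathrm{ab}}$ is both zero and surjective, a contradiction.
\end{example}

We end with the two examples that limit the scope of Theorems \ref{thmB} and \ref{thmC}.

\begin{example}[Properness cannot be omitted]\label{poset}
Let $\kappa$ be any regular cardinal. Give $\{0,1,2\}\times[0,\kappa]$ the product order. Let $\M$ be the subposet obtained by removing $(0,\alpha)$ for odd $\alpha$ and $(2,\alpha)$ for even $\alpha<\kappa$, where limit ordinals count as even. This is a complete lattice in which $\kappa$-directed joins are computed componentwise. It is locally $\kappa$-presentable, and its small objects are the $(c,\alpha)$ with $\alpha<\kappa$.

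Declare $(c,\alpha)\to(d,\beta)$ to be
\begin{itemize}
\item a weak equivalence if $\alpha=\beta$;
\item a cofibration unless $c<2=d$;
\item a fibration unless $c=0<d$.
\end{itemize}
Apart from identities, the trivial cofibrations are the maps $(0,\alpha)\to(1,\alpha)$, and the trivial fibrations are the maps $(1,\alpha)\to(2,\alpha)$. The lifting axioms follow at once. A map that is not a cofibration factors through $(1,\beta)$, and one that is not a fibration factors through $(1,\alpha)$. So $\M$ is a model category satisfying (F), and in particular its small objects are dominated.

It is $\kappa$-combinatorial. Indeed, $(0,\kappa)\to(1,\kappa)$ is a pushout of $(0,0)\to(1,0)$, and every other non-identity cofibration is a join of small cofibrations with the same domain.

Now consider the square from $(0,0)\to(2,1)$ to the weak equivalence $(0,\kappa)\to(2,\kappa)$. A factorization through a small weak equivalence would pass through some $(0,\alpha)\to(2,\alpha)$ with $\alpha<\kappa$. Then $\alpha$ would be both even and odd. Hence $\W$ is not $\kappa$-accessible.
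\end{example}

\begin{example}[Condition (H) cannot be omitted]\label{wall}
Let $P$ be a connected, finitely dominated simplicial set with fundamental group $\pi$, whose finiteness obstruction in $\widetilde K_0(\mathbb Z\pi)$ is nonzero \cite{W}. Let $\M$ be the category of simplicial sets $X$ that are either unmarked or marked by a map $P\to X$. Its morphisms are the simplicial maps, except that a map with marked source must have marked target and preserve the marking.

This category is locally finitely presentable, generated by the unmarked simplices and $(P,\id)$. Its finitely presentable objects are the unmarked finite simplicial sets and the marked pushouts $P\sqcup_AB$, with $A\subset P$ and $B$ finite.

Define weak equivalences and fibrations on underlying simplicial sets. Let the cofibrations be the monomorphisms whose source and target are both marked or both unmarked. The model category axioms follow from those of $\SSet$ and $P/\SSet$, and the unmarked boundary and horn inclusions are generating sets. Pullbacks, and pushouts along cofibrations, are computed on underlying simplicial sets. So $\M$ is proper and finitely combinatorial. The forgetful functor to $\SSet$ is a Quillen equivalence, and all finitely presentable objects are dominated.

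Consider the square from $\emptyset\to(P,\id)$ to the weak equivalence $P\to(P,\id)$ with unmarked source. Suppose that it factors through a weak equivalence $K'\to L'$ between finitely presentable objects. Then $K'$ is unmarked, hence finite, and $L'=P\sqcup_AB$ retracts onto $P$. Use the retraction to form the complex $C_*(L';\mathbb Z\pi)$. By the Mayer--Vietoris sequence, its class in $\widetilde K_0(\mathbb Z\pi)$ is the finiteness obstruction of $P$. On the other hand, this class vanishes because $L'\simeq K'$. Hence $\W$ is not finitely accessible.
\end{example}

\begin{thebibliography}{MRV}

\bibitem[BHH]{BHH} I. Barnea, Y. Harpaz and G. Horel, \emph{Pro-categories in homotopy theory}, Algebr. Geom. Topol. 17 (2017); arXiv:1507.01564.

\bibitem[BS]{BS} I. Barnea and T. M. Schlank, \emph{Model structures on ind-categories and the accessibility rank of weak equivalences}, Homology Homotopy Appl. 17 (2015); arXiv:1407.1817.

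\bibitem[BB]{BB} M. Batanin and C. Berger, \emph{Homotopy theory for algebras over polynomial monads}, Theory Appl. Categ. 32 (2017).

\bibitem[B]{B} T. Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. 129 (2000).

\bibitem[D]{D} D. Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. 164 (2001).

\bibitem[He]{He} S. Henry, \emph{Combinatorial and accessible weak model categories}, arXiv:2005.02360.

\bibitem[H]{H} P. S. Hirschhorn, \emph{Model categories and their localizations}, Amer. Math. Soc., 2003.

\bibitem[Ho]{Ho} M. Hovey, \emph{Model categories}, Amer. Math. Soc., 1999.

\bibitem[Lo]{Lo} Z. L. Low, \emph{The heart of a combinatorial model category}, Theory Appl. Categ. 31 (2016), 31--62.

\bibitem[MRV]{MRV} M. Makkai, J. Rosick\'y and L. Vok\v{r}\'inek, \emph{On a fat small object argument}, Adv. Math. 254 (2014); arXiv:1304.6974.

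\bibitem[M]{M} M. Mather, \emph{Counting homotopy types of manifolds}, Topology (1965), 93--94.

\bibitem[P]{P} L. Positselski, \emph{Resolutions as directed colimits}, arXiv:2312.07197.

\bibitem[RR]{RR} G. Raptis and J. Rosick\'y, \emph{The accessibility rank of weak equivalences}, Theory Appl. Categ. 30 (2015); arXiv:1403.3042. Numbering refers to the arXiv version.

\bibitem[W]{W} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965), 56--69.

\end{thebibliography}

\end{document}
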